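\documentclass[12pt]{amsart}

\usepackage[twoside=false]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\PSL}{PSL}
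\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\begin{document}

\title{On the arithmeticity of subgroups of Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Kac--Moody groups of symmetrisable, $2$-spherical, indefinite type in characteristic zero, such as $E_{10}$ and $E_{11}$. We prove that a subgroup with a nontrivial rational element in each real root group contains, up to powers, every root element over the $\QQ$-algebra generated by its matrix entries. No discreteness is assumed, and the corresponding statement for $\SL_n$ is false. This yields a description of the overgroups of the group of rational points. It also shows that $E_{10}(\ZZ)$ has a largest real overgroup with discrete root subgroups. The proof rests on a family of identities in the Kac--Moody algebra.
\end{abstract}

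\maketitle

\section{Introduction}

Kac--Moody algebras of finite or affine type are essentially algebras of matrices over a commutative ring, and the associated groups can be studied by linear algebra. In indefinite type there is no such model, and little is known about the bracket. One of the few general results is due to Marquis \cite{Mar21}: if two roots have negative inner product, then non-proportional vectors in their root spaces never commute. One motivation given there for studying the bracket is to understand Kac--Moody groups. Here we prove a global statement about the bracket and use it to determine a large class of subgroups.

We fix an indecomposable symmetrisable generalised Cartan matrix $A=(a_{ij})_{i,j\in I}$ of indefinite type. We assume that $A$ is \emph{$2$-spherical}: $a_{ij}a_{ji}\leq 3$ for $i\neq j$. All simply laced diagrams of indefinite type qualify, in particular $E_n$ for $n\geq 10$. Let $\g$ be the derived Kac--Moody algebra of $A$ over $\QQ$, divided by its centre. For a commutative $\QQ$-algebra $S$, each real root $\alpha$ gives a \emph{root group}
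$$U_\alpha(S)=\{x_\alpha(c):=\exp(c\ad e_\alpha)\mid c\in S\}\subseteq\Aut(\g\otimes S).$$
The root groups generate a group $E(S)$, and adding the diagonal automorphisms $T(S)$ gives a group $G(S)$. When $S$ is a field, $G(S)$ is the adjoint minimal Kac--Moody group over $S$. Our subject is the following question:
$$\textbf{\emph{What are the subgroups of $G(S)$ that meet every root group?}}$$
The overgroups of $E(\ZZ)$ and of $E(\QQ)$ are the basic examples.

For Chevalley groups the answer depends on the situation. Nuzhin \cite{Nu83} described the groups lying between the points over a field and the points over an algebraic extension. For general ring extensions, Stepanov obtained a description for doubly laced root systems \cite{St12}, and showed that it fails for simply laced ones, where free products appear \cite{St10}. Arithmeticity theorems such as those of Oh \cite{Oh98} and Benoist--Miquel \cite{BM20} assume that the subgroup is discrete. For Kac--Moody groups there are deep results on normal subgroups \cite{CR09} and on isomorphisms \cite{Cap09}, but we know of no earlier answer to the question in any indefinite type.

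The answer turns out to be more rigid than for $\SL_n$. Matrix entries below refer to a basis of $\g$ over $\QQ$.

\begin{thmintro}\label{thm:main}
Let $H\leq G(S)$ contain a nontrivial element of $U_\alpha(\QQ)$ for every real root $\alpha$. Let $R\subseteq S$ be the $\QQ$-algebra generated by the matrix entries of the elements of $H$. Then for every real root $\alpha$ and every $c\in R$, some positive power of $x_\alpha(c)$ belongs to $H$.
\end{thmintro}

So adjoining one element $g$ to $E(\QQ)$ produces all root elements over the ring of entries of $g^{\pm1}$. In $\PSL_n(\CC)$, adjoining a generic element produces no new root element at all (Example~\ref{ex:failure}).

\begin{corintro}\label{cor:sandwich}
Let $k$ be a field of characteristic zero, $S$ a commutative $k$-algebra, and $E(k)\leq H\leq G(S)$. There is a unique $k$-subalgebra $R\subseteq S$ such that
$$E(R)\leq H\leq\{g\in G(S)\mid g(\g\otimes R)=\g\otimes R\}.$$
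If $S$ is an algebraic field extension of $k$, then $R$ is a field and $E(R)\leq H\leq G(R)$.
\end{corintro}

Since $G(R)/E(R)$ is a quotient of the abelian group $T(R)$, the last assertion lists all the intermediate groups for an algebraic extension.

Over a field, the root elements of $H$ need not be assumed rational. A single root group then determines a field of definition for all of $H$.

\begin{thmintro}\label{thm:field}
Let $K$ be a field of characteristic zero, and let $H\leq G(K)$ meet every root group nontrivially. Let $F$ be the subfield generated by the ratios $c/c'$, where $x_\alpha(c)$ and $x_\alpha(c')$ are nontrivial elements of $H\cap U_\alpha(K)$. Then $F$ does not depend on $\alpha$, and $H$ is conjugate under $T(K)$ to a subgroup of $G(F)$.
\end{thmintro}

In the simply laced case we can also control denominators. Fix a regular dominant weight $\Lambda$ in the root lattice and a highest weight vector $v_\Lambda$ of $L(\Lambda)$. For a subring $R$ of $K$, let $E(R)$ be generated by the $x_\alpha(c)$ with $c\in R$, and let $M_R$ be the $R$-span of $E(R)v_\Lambda$. For Euclidean $R$ this is an $R$-lattice (see \S\ref{ss:groups}).

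\begin{thmintro}\label{thm:integral}
Assume that $A$ is simply laced. Let $K$ be a field of characteristic zero and $E(\ZZ)\leq H\leq G(K)$. Then $R:=\{c\in K\mid x_\alpha(c)\in H\}$ is a ring that does not depend on $\alpha$. If $R$ is Euclidean, for instance if $R\subseteq\QQ$, then $H$ stabilises $M_R$.
\end{thmintro}

\begin{corintro}\label{cor:discrete}
Assume that $A$ is simply laced, and let $g\in G(\RR)$. Exactly one of the following holds:
\begin{enumerate}
\item $g$ stabilises the lattice $M_\ZZ$.
\item The group generated by $E(\ZZ)$ and $g$ meets every root group in a dense subgroup.
\end{enumerate}
\end{corintro}

All these results come from a statement about the bracket of $\g$. Write $\varphi_\alpha(g)$ for the coefficient of $e_{-\alpha}$ in $ge_{-\alpha}$.

\begin{thmintro}\label{thm:identity}
For any real roots $\gamma_1,\dots,\gamma_m$, there are real roots $\alpha,\gamma$ such that $\gamma-\alpha$ is a real root and
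$$[ge_{-\alpha},e_\gamma]=\varphi_\alpha(g)\,[e_{-\alpha},e_\gamma]\quad\textrm{for all $g\in T(S)U_{\gamma_1}(S)\cdots U_{\gamma_m}(S)$.}$$
\end{thmintro}

The vector $ge_{-\alpha}$ may have very many homogeneous components, real and imaginary. The theorem says that all but one of them commute with $e_\gamma$. A double commutator in the group therefore turns a matrix entry of $g$ into a root element. Extracting root elements by an identity with constants is the strategy of \cite{St12}. The difference is that our constants $\alpha,\gamma$ depend on the length of $g$. They tend to infinity in a direction that no nontrivial element of the Weyl group fixes, and such directions do not exist in finite or affine type.

We do not treat positive characteristic, or matrices that are not $2$-spherical. For a general ring $R$ we also do not determine how far apart the two bounds in Corollary~\ref{cor:sandwich} are.

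\subsection*{Conventions}
Rings are commutative and unital. We write $\g_S:=\g\otimes_\QQ S$, and similarly for subspaces of $\g$.

\section{Preliminaries}

The facts about $\g$ recalled below are in \cite[Chapters 1--5]{Kac}. Those about the groups are in \cite[Chapter 7]{Mar18} and \cite[Chapters 6 and 8]{AB08}.

\subsection{Roots}
Let $\Pi=\{\alpha_i\mid i\in I\}$ be the simple roots, $Q$ the root lattice and $V:=Q\otimes\RR$. Let $\Delta$, $\Delta^{re}$ and $\Delta^{im+}$ be the sets of roots, real roots and positive imaginary roots. The Weyl group $\WW$ acts faithfully on $V$. It preserves a rational symmetric bilinear form $(\cdot|\cdot)$, possibly degenerate, with $(\alpha_i|\alpha_i)>0$. The numbers $(\mu|\mu)$, $\mu\in\Delta$, are bounded above. If $\beta,\beta'\in\Delta^{re}$ satisfy $(\beta|\beta')<0$, then $\beta+\beta'\in\Delta\cup\{0\}$.

We call $z\in V$ {\bf antidominant} if $(z|\alpha_i)\leq0$ for all $i$. In that case $\height(wz)\geq\height(z)$ for all $w\in\WW$. Every positive imaginary root is conjugate to an antidominant one and has connected support. Since $A$ is indefinite, we can fix
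$$\mu_0\in\Delta^{im+}\quad\textrm{with}\quad(\mu_0|\alpha_i)<0\quad\textrm{for all $i\in I$}$$
by \cite[Theorem 5.6]{Kac}. A root $\mu$ is then positive if and only if $(\mu|\mu_0)<0$.

An {\bf edge} is an ordered pair $(i,j)$ with $a_{ij}<0$. It determines a finite group $\WW_{ij}$ and a finite irreducible root system $\Delta_{ij}$. The sets $w\Delta_{ij}$, $w\in\WW$, are called {\bf rank two subsystems}. Our assumptions on $A$ force $|I|\geq3$.

\subsection{The Lie algebra}
The algebra $\g=\hh\oplus\bigoplus_{\mu\in\Delta}\g_\mu$ is $Q$-graded, and $\hh$ is a subspace of $\Hom(Q,\QQ)$. For $\mu\in Q$, let $\mu^\sharp\in\hh$ be given by $\nu(\mu^\sharp)=(\nu|\mu)$. It is nonzero when $\mu$ is a root. The invariant form pairs $\g_\mu$ and $\g_{-\mu}$ perfectly, and
\begin{equation}\label{eq:pairing}
[X,Y]=(X|Y)\mu^\sharp\quad\textrm{for $X\in\g_\mu$, $Y\in\g_{-\mu}$.}
\end{equation}
For $\alpha\in\Delta^{re}$, the vector $e_\alpha\in\g_\alpha$ is a conjugate of a Chevalley generator under the standard lifts of the simple reflections.

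\subsection{The groups}\label{ss:groups}
The torus $T(S):=\Hom(Q,S^\times)$ acts diagonally on $\g_S$ and normalises each root group. Hence every element of $G(S)$ lies in a set $T(S)U_{\gamma_1}(S)\cdots U_{\gamma_m}(S)$. We then say that it has {\bf shape} $(\gamma_1,\dots,\gamma_m)$.

Let $K$ be a field of characteristic zero, and drop it from the notation. The positive and negative real root groups generate subgroups $U_\pm$. The groups $B_\pm:=TU_\pm$ belong to a twin BN-pair, and $B_+\cap B_-=T$. We have the Bruhat decompositions and the Birkhoff decomposition $G=\bigsqcup_{w}B_-wB_+$. Moreover
\begin{equation}\label{eq:twin}
s_iB_-wB_+\subseteq\begin{cases}B_-s_iwB_+&\textrm{if $w\inv\alpha_i<0$,}\\ B_-s_iwB_+\cup B_-wB_+&\textrm{if $w\inv\alpha_i>0$.}\end{cases}
\end{equation}
Each element of $B_-B_+$ has a unique {\bf Gauss decomposition} $u_-tu_+$ with $u_\pm\in U_\pm$ and $t\in T$. We also have $U_+=U_{\alpha_i}(U_+\cap s_iU_+s_i\inv)$. The Chevalley involution induces an automorphism $\omega$ of $G$ that exchanges $U_+$ and $U_-$ and acts trivially on $\WW$.

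Let $\Lambda\in Q$ be regular dominant, for example $\Lambda=-\mu_0$. The group $G$ acts on $L(\Lambda)$, and $g\in B_-B_+$ if and only if the coefficient of $v_\Lambda$ in $gv_\Lambda$ is nonzero. For a Euclidean subring $R\subseteq K$, the module $M_R$ lies in the standard $R$-form of $L(\Lambda)$, so it is free. Its span over the fraction field of $R$ is stable under all the $e_\alpha$. It is therefore a lattice.

\begin{lemma}\label{lem:descent}
If $F$ is a subfield of $K$, the stabiliser of $\g_F$ in $G(K)$ is $G(F)$.
\end{lemma}
\begin{proof}
We may assume that $K$ is algebraically closed, so that $F$ is the fixed field of $\Aut(K/F)$. An element $g$ stabilising $\g_F$ is fixed by $\Aut(K/F)$. The coordinates of $gB_\pm$ in its Bruhat cell are unique, so they lie in $F$. Thus $gB_\pm=g_\pm B_\pm$ with $g_\pm\in G(F)$. Since $g_-\inv g_+\in B_-B_+$, the Birkhoff decomposition of $G(F)$ gives $g_-\inv g_+=b_-b_+$ with $b_\pm\in B_\pm(F)$. Then $(g_-b_-)\inv g\in B_-\cap B_+=T$. This element stabilises $\g_F$, so it lies in $T(F)$.
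\end{proof}

\subsection{Nilpotent groups}
We use the following part of the Mal'cev correspondence (see \cite[Chapter 6]{Seg83}). Let $\vv$ be a nilpotent Lie algebra over $\QQ$, and let $\Gamma$ be a subgroup of $\exp\vv$. Then
\begin{equation}\label{eq:malcev}
\{Z\in\vv\mid \exp(nZ)\in\Gamma\textrm{ for some integer $n\geq1$}\}\textrm{ is a $\QQ$-subalgebra of $\vv$.}
\end{equation}

\section{A generic direction in the imaginary cone}\label{sec:direction}

Let $\KK\subseteq\sum_i\RR_{\geq0}\alpha_i$ be the closed convex cone generated by $\Delta^{im+}$. It is $\WW$-invariant, and $(z|z')\leq0$ for all $z,z'\in\KK$. For $z\in V$ of positive height, put $\hat z:=z/\height(z)$.

If $\beta$ is a positive real root, then $s_\beta\mu_0=\mu_0+r\beta\in\KK$ for some integer $r\geq1$. So if $\beta_n$ are positive real roots with $\height(\beta_n)\to\infty$, every limit point of $(\hat\beta_n)$ lies in $\KK$. These points are the limit roots studied in \cite{DHR16}. We prove what we need about them directly. The first lemma is close to the construction of rank one elements in \cite{CF10}.

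\begin{lemma}\label{lem:translation}
There are $\tau\in\WW$, a real number $\lambda>1$, and $\WW$-conjugate isotropic vectors $\zeta_\pm\in\KK$ with $(\zeta_+|\zeta_-)<0$, such that for $P:=\RR\zeta_++\RR\zeta_-$ we have
$$\tau\zeta_\pm=\lambda^{\pm1}\zeta_\pm,\qquad \tau|_{P^\perp}=\mathrm{id},\qquad \KK\cap P^\perp=\{0\}.$$
\end{lemma}
\begin{proof}
Call a pair $(\alpha,\beta)$ of real roots \emph{hyperbolic} if $(\alpha|\beta)^2>(\alpha|\alpha)(\beta|\beta)$. Such pairs exist. Otherwise the numbers $(\alpha_i|w\alpha_j)$ would be bounded, and hence so would the numbers $(\mu_0|w\mu_0)$. This is impossible because $\WW\mu_0$ is an infinite set of positive roots.

A hyperbolic pair spans a plane $P$ of signature $(1,1)$. The element $\tau:=s_\alpha s_\beta$ fixes $P^\perp$. It has eigenvalues $\lambda^{\pm1}$, with $\lambda>1$, on the two isotropic lines of $P$, and $s_\alpha$ exchanges these lines. Since $\mu_0\notin P^\perp$, one of the sequences $\lambda^{-n}\tau^{\pm n}\mu_0$ has a nonzero limit. We can therefore choose the eigenvectors $\zeta_\pm$ in $\KK$, with $\zeta_-=s_\alpha\zeta_+$.

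Put $z:=\zeta_++\zeta_-$. It has negative norm and is proportional to $\beta+s_\alpha\beta$, which is a root because $(\beta|s_\alpha\beta)<0$. After conjugating the pair, we may thus assume that $z$ is antidominant, with connected support $J$. Among such pairs, choose one for which $J$ is maximal. The vectors $\zeta_\pm$ are supported in $J$.

Let $J_0:=\{i\in J\mid(z|\alpha_i)=0\}$, a proper subset of $J$. For a connected component $L$ of $J_0$, the part $z_L$ of $z$ supported in $L$ satisfies $(z_L|\alpha_i)\geq0$ for all $i\in L$. At least one inequality is strict, as $J$ is connected. By \cite[Theorem 4.3]{Kac}, $L$ is of finite type. Hence so is $J_0$.

Suppose that $J\neq I$, and pick $k\notin J$ adjacent to $J$. Write $\alpha_k=a\zeta_++b\zeta_-+q$ with $q\in P^\perp$. From $(z|\alpha_k)<0$ we get $a+b>0$. Replacing $\tau$ by $\tau\inv$ if necessary, we may assume $a>0$. For large $n$, the root $\gamma:=\tau^n\alpha_k$ forms a hyperbolic pair with $\alpha$, and
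$$\gamma+s_\alpha\gamma=Nz+2q,\qquad N:=a\lambda^n+b\lambda^{-n}\to\infty.$$
Choose $w$ in the finite group $\WW_{J_0}$ such that $(wq|\alpha_i)\leq0$ for all $i\in J_0$. The vector $wq$ is supported in $J\cup\{k\}$, and its coefficient on $\alpha_k$ is $1$. For large $N$, the vector $Nz+2wq$ is therefore antidominant with support $J\cup\{k\}$. The pair $(w\alpha,w\gamma)$ contradicts the maximality of $J$.

Hence $J=I$. An element of $\KK\cap P^\perp$ is orthogonal to $z$, so it is supported in $J_0$. It has non-positive norm and $J_0$ is of finite type, so it is zero.
\end{proof}

\begin{prop}\label{prop:zeta}
There is an isotropic vector $\zeta\in\KK$ of height $1$ such that:
\begin{enumerate}
\item[(a)] $\KK\cap\zeta^\perp=\RR_{\geq0}\zeta$;
\item[(b)] $v\zeta\notin\RR\zeta$ for all $v\in\WW\setminus\{1\}$;
\item[(c)] $\sigma_n\inv\zeta\to0$ for some sequence $(\sigma_n)$ in $\WW$.
\end{enumerate}
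\end{prop}
\begin{proof}
Keep the notation of Lemma~\ref{lem:translation}. The group $\WW$ acts by homeomorphisms on the compact set $\hat\KK:=\{z\in\KK\mid\height(z)=1\}$, viewed as the set of rays of $\KK$. Let $X\subseteq\hat\KK$ be the closure of the orbit of $\hat\zeta_+$. We show that each of the three conditions holds on a dense $G_\delta$ subset of $X$, and conclude by Baire's theorem.

If $z\in\KK$ is orthogonal to $\zeta_+$, then $z=a\zeta_++q$ with $q\in P^\perp$. Since $q=\lim\tau^{-n}z\in\KK$, we get $q=0$. So $\zeta_+$, and with it its whole orbit, satisfies (a). It satisfies (c) as well. For $\varepsilon>0$, the conditions ``$\hat\KK\cap\zeta^\perp$ has diameter less than $\varepsilon$'' and ``$\height(w\zeta)<\varepsilon$ for some $w\in\WW$'' are open in $\zeta$. This settles (a) and (c).

By (a) for $\zeta_\mp$, the sequence $\tau^{\pm n}z$ converges in $\hat\KK$ to $\hat\zeta_\pm$ for every $z\neq\hat\zeta_\mp$. The span of $X$ is $\WW$-invariant and is not contained in the radical of the form. It therefore contains a simple root, and hence all of them. As $\dim V\geq3$, the set $X$ has a point other than $\hat\zeta_\pm$. So $\hat\zeta_-$ is not isolated in $X$, and $X\setminus\{\hat\zeta_-\}$ contains a basis $\mathcal B$ of $V$.

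Suppose that the closed set of eigenvectors of $v\in\WW$ in $X$ has nonempty interior. After conjugating $v$, we may assume that it contains a neighbourhood of $\hat\zeta_+$. Shrinking this neighbourhood, we may assume that it lies in a single eigenspace. That eigenspace contains $\tau^n\mathcal B$ for large $n$. Thus $v$ is a scalar of determinant $\pm1$ that preserves $\KK$, and $v=1$. This settles (b).
\end{proof}

We fix $\zeta$ and $(\sigma_n)$ for the rest of the paper.

\begin{lemma}\label{lem:deep}
We have $(\mu|\zeta)\neq0$ for every root $\mu$. Let $\beta_n$ be positive real roots with $\height(\beta_n)\to\infty$ and $\liminf(\beta_n|\zeta)\geq0$. Then $\hat\beta_n\to\zeta$. Moreover, if $\mu\in\Delta$ satisfies $(\mu|\zeta)<0$, then $\mu-\beta_n\notin\Delta\cup\{0\}$ for all large $n$.
\end{lemma}
\begin{proof}
A real root orthogonal to $\zeta$ would contradict (b). An imaginary one would be proportional to $\zeta$ by (a), contradicting (c). A limit point $z$ of $(\hat\beta_n)$ lies in $\KK$ and satisfies $(z|\zeta)\geq0$, so $z=\zeta$ by (a). It follows that $(\mu|\beta_n)\to-\infty$, and hence $(\mu-\beta_n|\mu-\beta_n)\to+\infty$.
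\end{proof}

\begin{lemma}\label{lem:gallery}
There is an infinite reduced word $s_{i_1}s_{i_2}\cdots$ with the following property. Put $w_k:=s_{i_1}\cdots s_{i_k}$ and $\delta_k:=w_{k-1}\alpha_{i_k}$. Then $\hat\delta_k\to\zeta$ and $\widehat{w_k\mu_0}\to\zeta$. In particular, if $\mu\in\Delta$ and $w_k\inv\mu>0$ for all large $k$, then $(\mu|\zeta)<0$.
\end{lemma}
\begin{proof}
By (c), no conjugate of $\zeta$ is antidominant. We can thus choose $i_k$ inductively so that $(\delta_k|\zeta)>0$. Suppose the word is reduced up to $i_{k-1}$. If $\delta_k$ were negative, $-\delta_k$ would be one of $\delta_1,\dots,\delta_{k-1}$, contrary to the sign of its product with $\zeta$. So the word is reduced, and the $\delta_k$ are distinct positive roots. Lemma~\ref{lem:deep} gives $\hat\delta_k\to\zeta$.

For $j\leq k$ we have $w_k\inv\delta_j<0$, that is, $(\delta_j|w_k\mu_0)>0$. A limit point $z\in\KK$ of $(\widehat{w_k\mu_0})$ thus satisfies $(\delta_j|z)\geq0$ for all $j$. Hence $(\zeta|z)\geq0$, and $z=\zeta$ by (a). Finally, $w_k\inv\mu>0$ means $(\mu|w_k\mu_0)<0$, and $(\mu|\zeta)\neq0$.
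\end{proof}

\section{An identity in the Kac--Moody algebra}

Until Theorem~\ref{thm:precise} we work in $G=G(\CC)$. We first show that the Gauss decomposition of an element, taken relative to $w_k$, is eventually independent of $k$. The jumps in the proof are those of Deodhar's distinguished subexpressions \cite{Deo85}.

\begin{prop}\label{prop:gauss}
Let $g\in G$ satisfy $w_k\inv gw_k\in B_-B_+$ for all $k$. Then $g=q_-tq_+$ with $t\in T$ and $q_\pm\in w_kU_\pm w_k\inv$ for all large $k$.
\end{prop}
\begin{proof}
For $0\leq j\leq k$, define $y_{j,k}\in\WW$ by
$$w_j\inv gw_k\in B_-\,w_j\inv y_{j,k}\,B_+.$$
By hypothesis, $y_{k,k}=w_k$. Let $g\in B_-v_0B_-$ and $m:=\ell(v_0)$. By \eqref{eq:twin}, $y_{0,k}=vw_k$ for some $v$ with $\ell(v)\leq m$. Again by \eqref{eq:twin}, for $1\leq j\leq k$ we have either $y_{j,k}=y_{j-1,k}$, or
$$y_{j,k}=s_{\delta_j}y_{j-1,k}\quad\textrm{and}\quad y_{j-1,k}\inv\delta_j>0.$$
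In the second case we say that \emph{column $k$ jumps at $j$}. A jump increases the length. Since $\ell(y_{0,k})\geq k-m$ and $\ell(y_{k,k})=k$, each column has at most $m$ jumps.

Put $N(y):=\height(y\mu_0)>0$. If $\delta$ is a positive real root and $y\inv\delta>0$, then $(\delta|y\mu_0)<0$, so
\begin{equation}\label{eq:potential}
N(s_\delta y)=N(y)+\frac{2\,|(\delta|y\mu_0)|\height(\delta)}{(\delta|\delta)}.
\end{equation}
In particular, $N$ increases along each column, and $N(y_{j,k})\leq N(w_k)$.

\smallskip\noindent
{\bf Claim:} \emph{The positions of the jumps are bounded independently of $k$.}

Otherwise, let $p\leq m$ be minimal such that the position of the $p$-th jump is unbounded. Just before that jump, the value in column $k$ is $vw_k$, where $v$ ranges over a finite set. We thus find a fixed $v\in\WW$ and pairs $j\leq k$ with $j\to\infty$ such that column $k$ jumps at $j$ from $vw_k$. We have $v\neq1$, because $\ell(vw_k)<k$. By \eqref{eq:potential},
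$$\frac{2\,|(\delta_j|vw_k\mu_0)|\height(\delta_j)}{(\delta_j|\delta_j)}\leq N(w_k),\quad\textrm{so}\quad \big|\big(\hat\delta_j\,\big|\,v\,\widehat{w_k\mu_0}\big)\big|\leq\frac{(\delta_j|\delta_j)}{2\height(\delta_j)^2}.$$
Passing to the limit with Lemma~\ref{lem:gallery} gives $(\zeta|v\zeta)=0$. This contradicts (a) and (b) of Proposition~\ref{prop:zeta}, and proves the claim.

\smallskip
Let $k$ be large, and write $i:=i_k$. Column $k$ does not jump at $k$, so $y_{k-1,k}=w_k$. This means that $w_{k-1}\inv gw_k\in B_-s_iB_+$. Write
$$w_{k-1}\inv gw_{k-1}=u_-t'u_+,\qquad u_+=x_{\alpha_i}(c)u_+'\quad\textrm{with }u_+'\in U_+\cap s_iU_+s_i\inv.$$
Then $w_{k-1}\inv gw_k\in B_-x_{\alpha_i}(c)s_iB_+$. If $c\neq0$, a computation in $\SL_2$ shows that this double coset is $B_-B_+$. Hence $c=0$, and $u_+\in s_iU_+s_i\inv$.

The element $\omega(g)\inv$ also satisfies the hypothesis. Applied to it, the same argument gives $u_-\in s_iU_-s_i\inv$ for large $k$. So the decomposition of $g$ relative to $w_{k-1}$ is also one relative to $w_k$, and the proposition follows by induction on $k$.
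\end{proof}

\begin{lemma}\label{lem:fix}
Let $(\beta_n)$ be as in Lemma~\ref{lem:deep}, and let $q_\pm\in w_kU_\pm w_k\inv$ for all $k\geq k_0$. Then $q_+e_{-\beta_n}=e_{-\beta_n}$ and $q_-e_{\beta_n}=e_{\beta_n}$ for all large $n$.
\end{lemma}
\begin{proof}
Using $\omega$, it suffices to treat $q:=q_+$. Put $h:=-(w_{k_0}\mu_0)^\sharp$, so that $\mu(h)>0$ for every root $\mu$ with $w_{k_0}\inv\mu>0$. The vector $X:=qh-h$ is a finite sum of root vectors, and each root $\mu$ occurring in it satisfies $w_k\inv\mu>0$ for all $k\geq k_0$. By Lemmas~\ref{lem:gallery} and \ref{lem:deep}, $[X,e_{-\beta}]=0$ for $\beta:=\beta_n$ with $n$ large.

Hence $[qh,e_{-\beta}]=-\beta(h)e_{-\beta}$, and $q\inv e_{-\beta}$ is an eigenvector of $\ad h$ with eigenvalue $-\beta(h)$. But $q\inv e_{-\beta}-e_{-\beta}$ is a sum of eigenvectors with strictly larger eigenvalues. It is therefore zero.
\end{proof}

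For an edge $(i,j)$ and an index $n$, let $w$ be the shortest element of $\sigma_n\WW_{ij}$, so that $w\Delta_{ij}^+$ consists of positive roots. We set
$$\alpha:=w\alpha_i,\qquad\gamma:=ws_i\alpha_j,\qquad\vv:=\bigoplus_{\beta\in w\Delta_{ij}^+\setminus\{\alpha\}}\g_\beta,$$
and call $(\alpha,\gamma,\vv)$ a {\bf triple of level $n$}. Then $\vv$ is a nilpotent subalgebra normalised by $e_{-\alpha}$. It contains $e_\gamma$ and $e_{\gamma-\alpha}$, and $[e_{-\alpha},e_\gamma]\neq0$. The edges $(i,j)$ and $(j,i)$ give the same $w$, and $w\alpha_i,w\alpha_j$ generate $\sigma_n(\ZZ\alpha_i+\ZZ\alpha_j)$. Consequently,
\begin{equation}\label{eq:generate}
\textrm{the roots $\alpha$ of the triples of level $n$ generate $Q$.}
\end{equation}
The next theorem contains Theorem~\ref{thm:identity}.

\begin{theorem}\label{thm:precise}
Fix a shape. For all large $n$, every triple $(\alpha,\gamma,\vv)$ of level $n$ satisfies
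\begin{equation}\label{eq:identity}
[ge_{-\alpha},Z]=\varphi_\alpha(g)\,[e_{-\alpha},Z]
\end{equation}
for every $\QQ$-algebra $S$, every $g\in G(S)$ of this shape, and every $Z\in\vv_S$.
\end{theorem}
\begin{proof}
Since $T(S)$ preserves $\vv_S$, the identity for $g$ implies the identity for $tg$, $t\in T(S)$. So let $g=x_{\gamma_1}(c_1)\cdots x_{\gamma_m}(c_m)$, and let $Z\in\vv$. Both sides of \eqref{eq:identity} are polynomials in $c_1,\dots,c_m$ with coefficients in $\g$. It thus suffices to treat a single choice of algebraically independent $c_1,\dots,c_m\in\CC$.

The coefficient of $v_\Lambda$ in $w_k\inv gw_kv_\Lambda$ is a rational polynomial in the $c_l$ with constant term $1$, so it is nonzero. Proposition~\ref{prop:gauss} therefore applies and gives $g=q_-tq_+$.

Fix an edge $(i,j)$ and $\beta\in\Delta_{ij}^+$, and put $\beta_n:=w\beta$, where $w$ is the shortest element of $\sigma_n\WW_{ij}$. By Proposition~\ref{prop:zeta}(c), $(\beta_n|\zeta)\to0$. No root is orthogonal to $\zeta$, so $\height(\beta_n)\to\infty$. By Lemma~\ref{lem:fix}, for large $n$ and all triples of level $n$, the element $q_+$ fixes $e_{-\alpha}$ and $q_-$ fixes $\vv$ pointwise. Thus
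$$ge_{-\alpha}=\alpha(t)\inv q_-e_{-\alpha},$$
which shows that $\varphi_\alpha(g)=\alpha(t)\inv$. Since $Z$ and $[e_{-\alpha},Z]$ both lie in $\vv$,
$$[ge_{-\alpha},Z]=\varphi_\alpha(g)\,q_-[e_{-\alpha},Z]=\varphi_\alpha(g)\,[e_{-\alpha},Z].\qedhere$$
\end{proof}

\section{Subgroups containing root elements}

Let $H\leq G(S)$. For $\alpha\in\Delta^{re}$, consider the $\QQ$-subspace
$$I_\alpha:=\{c\in S\mid x_\alpha(nc)\in H\textrm{ for some integer $n\geq1$}\}.$$
Let $\vv$ be a subalgebra spanned by root spaces from a positive system of a rank two subsystem. Then $Z\mapsto\exp(\ad Z)$ embeds the nilpotent group $\exp\vv_S$ in $E(S)$. By \eqref{eq:malcev},
$$\vv_H:=\{Z\in\vv_S\mid\exp(n\ad Z)\in H\textrm{ for some integer $n\geq1$}\}$$
is a $\QQ$-subalgebra of $\vv_S$.

\begin{lemma}\label{lem:carpet}
If $\alpha$, $\beta$ and $\alpha+\beta$ lie in a rank two subsystem, then $I_\alpha I_\beta\subseteq I_{\alpha+\beta}$. The relations $\alpha\sim\alpha+\beta$, for such $\alpha$ and $\beta$, are symmetric and connect any two real roots.
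\end{lemma}
\begin{proof}
The roots $\alpha,\beta$ lie in a common positive system of the subsystem, and $[e_\alpha,e_\beta]$ is a nonzero rational multiple of $e_{\alpha+\beta}$. This gives the inclusion. Symmetry follows by using $-\beta$.

The relations connect all the roots of a given $w\Delta_{ij}$. Since the Dynkin diagram is connected, they connect all the roots of $\pm w\Pi$. The sets $\pm w\Pi$ and $\pm ws_i\Pi$ intersect, and the sets $\pm w\Pi$ cover $\Delta^{re}$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $R\subseteq S$ be a $\QQ$-subalgebra. Suppose that each $I_\alpha$ is contained in $R$ and contains a unit of $R$. Then $H$ stabilises $\g_R$.
\end{prop}
\begin{proof}
For each real root $\nu$, choose $c_\nu\in R^\times$ with $x_\nu(c_\nu)\in H$.

\smallskip\noindent
{\bf Claim 1:} \emph{Fix a shape. For large $n$, we have $\varphi_\alpha(g)\in R$ for all $g\in H$ of this shape and all triples $(\alpha,\gamma,\vv)$ of level $n$.}

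By \eqref{eq:identity}, the operator $D:=c_{-\alpha}\ad(ge_{-\alpha})$ preserves $\vv_S$ and is nilpotent on it. Its exponential is $gx_{-\alpha}(c_{-\alpha})g\inv\in H$, which therefore preserves $\vv_H$. Taking the logarithm, we see that $D$ preserves the $\QQ$-space $\vv_H$. Apply $D$ to $c_\gamma e_\gamma\in\vv_H$. By \eqref{eq:identity}, we obtain $c_{-\alpha}c_\gamma\varphi_\alpha(g)\in I_{\gamma-\alpha}\subseteq R$, and the claim follows.

\smallskip\noindent
{\bf Claim 2:} \emph{Let $g\in H$ and $\nu\in\Delta^{re}$. The degree zero component $X_0$ of $X:=ge_\nu$ lies in $\hh_R$.}

The elements $gx_\nu(mc_\nu)g\inv=\exp(mc_\nu\ad X)$, $m\in\ZZ$, belong to $H$ and have a common shape. Choose $n$ as in Claim~1 for this shape, and let $(\alpha,\gamma,\vv)$ be a triple of level $n$. Then
$$m\mapsto\varphi_\alpha\big(\exp(mc_\nu\ad X)\big)$$
is a polynomial with coefficients in $S$ that maps $\ZZ$ into the $\QQ$-space $R$. Its coefficients therefore lie in $R$. The coefficient of $m$ is $-c_\nu\alpha(X_0)$, so $\alpha(X_0)\in R$. The claim now follows from \eqref{eq:generate}.

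\smallskip
Let $\lf$ be the $R$-span of the vectors $ge_\nu$, for $g\in H$ and $\nu\in\Delta^{re}$. It is $H$-invariant. For $X\in\lf$, the polynomial $m\mapsto x_\nu(mc_\nu)X$ maps $\ZZ$ into $\lf$. Its linear coefficient gives $[e_\nu,X]\in\lf$. Hence $[\g,\lf]\subseteq\lf$.

By Claim~2, the degree zero component of every element of $\lf$ lies in $\hh_R$. Let $X=X_0+\sum_\mu X_\mu\in\lf$ and $Y\in\g_{-\mu}$. By \eqref{eq:pairing}, the degree zero component of $[X,Y]\in\lf$ is $(X_\mu|Y)\mu^\sharp$. So $(X_\mu|Y)\in R$ for all $Y\in\g_{-\mu}$, and $X_\mu\in\g_R$. This proves that $\lf\subseteq\g_R$. The $e_\nu$ generate $\g_R$ as a Lie algebra over $R$, so $g\g_R\subseteq\g_R$ for all $g\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $1\in I_\alpha$ for all $\alpha$. By Lemma~\ref{lem:carpet}, all the $I_\alpha$ coincide with a single $\QQ$-subalgebra $R'$ of $S$. By Proposition~\ref{prop:criterion}, the matrix entries of the elements of $H$ lie in $R'$. Hence $R\subseteq R'$.
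\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sandwich}]
Let $R$ be as in Theorem~\ref{thm:main}. It contains $k$, and $H$ stabilises $\g_R$. Let $c\in R$, so that $x_\alpha(nc)\in H$ for some $n\geq1$. Conjugating by the torus of $\langle U_\alpha(\QQ),U_{-\alpha}(\QQ)\rangle$ gives $x_\alpha(r^2nc)\in H$ for all $r\in\QQ$. Every rational number is a difference of two squares, so $x_\alpha(c)\in H$. Thus $E(R)\leq H$.

The element $x_\alpha(c)$ stabilises $\g_R$ only if $c\in R$, which gives uniqueness. The last assertion follows from Lemma~\ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $F_\alpha$ be the field generated by the ratios of nonzero elements of $I_\alpha$. In the situation of Lemma~\ref{lem:carpet}, $F_\alpha\subseteq F_{\alpha+\beta}$, because $I_\beta\neq\{0\}$. Hence all the $F_\alpha$ coincide with $F$. The set $I_\alpha\setminus\{0\}$ lies in a single class $\chi(\alpha)\in K^\times/F^\times$, and $\chi(\alpha+\beta)=\chi(\alpha)\chi(\beta)$ within each rank two subsystem.

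Choose $t\in T(K)$ such that $\alpha(t)\in\chi(\alpha)$ for all $\alpha\in\Pi$. If this relation holds on $w\Pi$, then it holds on every $w\Delta_{ij}$ by additivity, and hence on every $ws_i\Pi$. So it holds for all real roots. After replacing $H$ by $t\inv Ht$, we have $\{0\}\neq I_\alpha\subseteq F$ for all $\alpha$. Proposition~\ref{prop:criterion} and Lemma~\ref{lem:descent} give $H\leq G(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
All real roots are conjugate, and $E(\ZZ)$ contains lifts of the elements of $\WW$. So the additive group $R$ does not depend on $\alpha$. It is a ring by the relation $[x_{\alpha_i}(c),x_{\alpha_j}(d)]=x_{\alpha_i+\alpha_j}(\pm cd)$, valid for every edge $(i,j)$.

Assume that $R$ is Euclidean, with fraction field $F$. Proposition~\ref{prop:criterion} and Lemma~\ref{lem:descent} give $H\leq G(F)$. The group $\SL_2(R)$ is generated by elementary matrices and acts transitively on the projective line over $F$. By induction on the Bruhat length, it follows that $G(F)=E(R)B_+(F)$. Hence
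$$H=E(R)\,\big(H\cap B_+(F)\big).$$

Let $b=tu\in H$ with $t\in T(F)$ and $u\in U_+(F)$. Let $(\alpha,\gamma,\vv)$ be a triple of large level, and put $y:=bx_{-\alpha}(1)b\inv\in H$. We have $\varphi_\alpha(b)=\alpha(t)\inv$, and $\vv=\g_\gamma\oplus\g_{\gamma-\alpha}$ is abelian. By \eqref{eq:identity}, $ye_\gamma=e_\gamma\pm\alpha(t)\inv e_{\gamma-\alpha}$. Therefore
$$y\,x_\gamma(1)\,y\inv x_\gamma(-1)=x_{\gamma-\alpha}\big(\pm\alpha(t)\inv\big),$$
and $\alpha(t)\inv\in R$. The same argument for $b\inv$ gives $\alpha(t)\in R$. By \eqref{eq:generate}, $t$ takes values in $R^\times$ on all of $Q$, so $bv_\Lambda\in R^\times v_\Lambda$.

We conclude that $H\,E(R)v_\Lambda=Hv_\Lambda\subseteq R^\times E(R)v_\Lambda$. Thus $H$ stabilises $M_R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Apply Theorem~\ref{thm:integral} to $H:=\langle E(\ZZ),g\rangle$. A subring of $\RR$ is either $\ZZ$ or dense, so (1) or (2) holds. If (1) holds, then $H$ stabilises $M_\ZZ$. For $c\in R$, the vector $x_{-\alpha_i}(c)v_\Lambda$ then lies in the standard $\ZZ$-form of $L(\Lambda)$. Its component of weight $\Lambda-\alpha_i$ is $c\,e_{-\alpha_i}v_\Lambda$, so $c\in\ZZ$ and (2) fails.
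\end{proof}

The final example shows that the results depend on $A$ being of indefinite type.

\begin{example}\label{ex:failure}
Let $n\geq3$, and let $g\in\SL_n(\CC)$ be a generic point over $\QQ$. Over an infinite field, $\PGL_n$ satisfies no nontrivial identity with constants \cite{To85}. So the image of $g$ and $\PSL_n(\ZZ)$ generate their free product $H$. An element of $H\cap U_\alpha(\CC)$ commutes with $x_\alpha(1)$, and therefore lies in the factor $\PSL_n(\ZZ)$. Thus $H$ meets each root group in its integral points, although $H$ is not conjugate to a group defined over $\QQ$.

The same argument applies to $\PSL_n(\ZZ[s,s\inv])$ and $g$, where $s$ is an indeterminate. Hence Theorems~\ref{thm:main} and \ref{thm:field} and Corollary~\ref{cor:discrete} fail both in type $A_{n-1}$ and in type $A_{n-1}^{(1)}$.
\end{example}

\end{document}
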